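# Ground-State Energy and Crystallization of the Multi-component Fermi Davey–Stewartson System in Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Davey–Stewartson 1 (DS1) system of $N$ fermions with $n$ colour components is studied. The Fermi wave functions previously obtained by separation of variables vanish when $N>n$. We give a new variable-separation ansatz, built from one-dimensional Bose gases in strips, and prove that it yields the exact ground-state energy per particle in the two-dimensional thermodynamic limit. For the pure DS1 interaction at density $\rho$, this energy is $2\pi^2\rho/n$. It is $\pi$ times the free value, however weak the coupling. With additional $\delta$-function potentials it is given by complete elliptic integrals. We also prove that every state of nearly minimal energy forms a square grid with $n$ particles per cell.

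## 1. Introduction

The free Fermi gas in a square is solved by separating the two coordinates of one particle and filling the levels. With kinetic energy $-\Delta$, $n$ colours and density $\rho$, its ground-state energy per particle is $2\pi\rho/n$. Closed answers of this kind are rare for interacting fermions in two dimensions. A natural place to look for one is the DS1 system [1], a classically integrable field theory in 2+1 dimensions whose quantization was begun in [2].

Pang, Pu and Zhao [3] and Yan and Zhao [4] constructed exact one-component solutions from the ansatz
$$\Psi=\prod_{i<j}\Big(1-\frac c4\epsilon(\xi_{ij})\epsilon(\eta_{ij})\Big)X(\xi_1,\dots,\xi_N)\,Y(\eta_1,\dots,\eta_N),\tag{1}$$
where $\xi_{ij}=\xi_i-\xi_j$ and $\epsilon$ is the sign function. The closest earlier work is its extension to two colours [5–7]. There Young operators are applied to Bethe–Yang wave functions [8] to make $X$ and $Y$ antisymmetric in the coordinates. Ground-state energies are then stated for a box of side $L$ with $N/L$ fixed.

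For fermions this construction meets an obstruction. If $X$ and $Y$ are both antisymmetric, then (1) is symmetric in the positions. A Fermi state of this form is totally antisymmetric in colour, so it vanishes when $N>n$. Thus the Fermi solutions (49), (50) of [7] are zero for $N\ge3$. To our knowledge, the Fermi ground state has remained undetermined.

In this paper we determine its energy $E_0$ to leading order for any number of colours, and show that it crystallizes. At fixed $\rho=N/L^2$ the result is
$$\frac{E_0}{N}\to\frac{2\rho}{n}\,\mathcal E(n\gamma),\qquad \mathcal E(s)=\min\Big\{\int_0^1(\phi'^2+s\phi^4):\ \phi\in H_0^1(0,1),\ \int_0^1\phi^2=1\Big\}.\tag{2}$$
Here $\gamma$ is the scaled strength of the $\delta$-potentials, and $\mathcal E(0)=\pi^2$. The main work is a lower bound valid for all wave functions.

Several ingredients come from elsewhere. The weight in Section 2 is the Mallows measure [9], whose relation to Hecke algebras is developed in [10]. The gap in Lemma 1 is known from the XXZ chain and biased card shuffling [11]; we include a short proof by Knabe's method [12]. Local exclusion bounds go back to Dyson and Lenard and to Lundholm and Solovej [13]. Freezing some particles in order to estimate the energy of the others is a device of Lévy-Leblond [14].

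## 2. Quantization of the DS1 System with $n$ Components

Canonical quantization gives the $N$-body Hamiltonian (eq. (15) of [7], with the potentials chosen there)
$$H=-\sum_i(\partial_{\xi_i}^2+\partial_{\eta_i}^2)+c\sum_{i<j}\big[\epsilon(\xi_{ij})\delta'(\eta_{ij})+\epsilon(\eta_{ij})\delta'(\xi_{ij})\big]+2g\sum_{i<j}\big[\delta(\xi_{ij})+\delta(\eta_{ij})\big].\tag{3}$$
We take $g\ge0$, real $c\ne0,\pm4$, and hard walls on the boundary of the square $0<\xi,\eta<L$. The wave function has values in $(\mathbb C^n)^{\otimes N}$. It is antisymmetric under the simultaneous exchange of positions and colours.

The products of distributions need a definition, and we use the symmetric one [15]. Put $t=\xi_{ij}$ and $\varepsilon=\epsilon(\eta_{ij})$. Let $\Psi_\pm$ be the limits at $t=\pm0$ and $\{\Psi\}$ their mean. The rule is $\delta\,\Psi=\{\Psi\}\delta$ and $\delta'\,\Psi=\{\Psi\}\delta'-\{\partial_t\Psi\}\delta$. The kinetic energy contains $-2\partial_t^2$, so cancellation of the singular terms gives
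$$\Psi_\pm=\Big(1\pm\frac{c\varepsilon}4\Big)\{\Psi\},\qquad \Big(1+\frac{c\varepsilon}4\Big)\partial_t\Psi_+-\Big(1-\frac{c\varepsilon}4\Big)\partial_t\Psi_-=g\{\Psi\}.\tag{4}$$
The same holds with $\xi$ and $\eta$ exchanged. The functions (1) with smooth antisymmetric $X,Y$ satisfy (4), so this rule agrees with the earlier solutions.

Write
$$\Psi=wu,\qquad w=\prod_{i<j}\Big(1+\frac c4\epsilon(\xi_{ij})\epsilon(\eta_{ij})\Big).$$
The first condition in (4) says that $u$ has no jumps. We define $H$ as the self-adjoint operator of the closed form
$$\mathcal Q=\int w^2|\nabla u|^2+2g\sum_{i<j}\int[\delta(\xi_{ij})+\delta(\eta_{ij})]\,|\{\Psi\}|^2$$
on antisymmetric $u\in H_0^1$. The second condition in (4) is its natural boundary condition. Its lowest eigenvalue is $E_0$.

It is convenient to order the coordinates. Let $\mathcal C=\{0<x_1<\dots<x_N<L\}$. A configuration is specified by $x,y\in\mathcal C$ and $\sigma,\tau\in S_N$, through $\xi_{\sigma(r)}=x_r$ and $\eta_{\tau(r)}=y_r$. We call $r$ a *rank* and $\sigma(r)$ a *label*. Let $\operatorname{inv}(\sigma,\tau)$ count the pairs of labels whose $\xi$-order and $\eta$-order disagree. Then
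$$w^2=\text{const}\cdot\theta^{\operatorname{inv}(\sigma,\tau)},\qquad \theta=\Big(\frac{4-c}{4+c}\Big)^2,\qquad 0<\theta\neq1.$$

For $\omega\in S_N$, let $\hat\omega$ be the corresponding permutation of the colour factors, multiplied by $\operatorname{sgn}\omega$. Let $\mathcal F$ be the space of functions $v(\sigma,\tau)\in(\mathbb C^n)^{\otimes N}$ satisfying
$$v(\omega\sigma,\omega\tau)=\hat\omega\,v(\sigma,\tau),\qquad\text{with norm}\quad \|v\|^2=\sum_{\sigma,\tau}w^2|v(\sigma,\tau)|^2.\tag{5}$$
Then $u$ becomes a function $f:\mathcal C\times\mathcal C\to\mathcal F$. With $\omega_r=(r\ \,r{+}1)$, the absence of jumps means
$$f(\sigma\omega_r,\tau)=f(\sigma,\tau)\ \text{ on }x_r=x_{r+1},\qquad f(\sigma,\tau\omega_r)=f(\sigma,\tau)\ \text{ on }y_r=y_{r+1}.\tag{6}$$
Since $|\Psi_+|^2+|\Psi_-|^2=2(1+c^2/16)|\{\Psi\}|^2$, we have $\mathcal Q=\mathcal Q_\xi+\mathcal Q_\eta$, where
$$\mathcal Q_\xi[f]=\int\|\nabla_xf\|^2+\tilde g\sum_r\int_{x_r=x_{r+1}}\|f\|^2,\qquad \tilde g=\frac{g}{1+c^2/16}.\tag{7}$$
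The face integral is over all variables except $x_{r+1}$, and $\mathcal Q_\eta$ is analogous.

For a scalar function on $\mathcal C$, (7) is the form of the Lieb–Liniger Bose gas $-\sum\partial_i^2+2\tilde g\sum_{i<j}\delta(\xi_{ij})$ [16]. Let $E_{LL}(M,\ell)$ be its ground-state energy for $M$ particles between hard walls at distance $\ell$. The scalar function $F=\|f\|$ satisfies $|\nabla_xF|\le\|\nabla_xf\|$, and likewise in $y$. Hence
$$\mathcal Q_\xi[f]\ge\mathcal Q_\xi[F],\qquad E_0\ge2E_{LL}(N,L).\tag{8}$$

## 3. Variable Separation on a Grid

Divide each side of the box into $k$ equal intervals. Assign to particle $i$ a cell $(\alpha_i,\beta_i)$ and a colour $\chi_i$, so that the $N$ triples $(\alpha_i,\beta_i,\chi_i)$ are distinct.

Let $X_\alpha\ne0$ be a symmetric $H^1$ function of the variables $\xi_i$ with $\alpha_i=\alpha$, vanishing unless they all lie in the $\alpha$th interval. If there are no such variables, put $X_\alpha=1$. Choose $Y_\beta$ in the same way. Our ansatz is
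$$\Psi=w\;\mathcal A_N\Big[\prod_\alpha X_\alpha\prod_\beta Y_\beta\;|\chi_1\dots\chi_N\rangle\Big],\tag{9}$$
where $\mathcal A_N$ antisymmetrizes in positions and colours together.

**Proposition.** The state (9) is nonzero. Its energy expectation is the sum of the Lieb–Liniger energy expectations of the $X_\alpha$ and the $Y_\beta$.

*Proof.* Where each particle $i$ lies in its assigned cell, only permutations within cells contribute to (9). They give distinct colour vectors, so $\Psi\ne0$.

Let $X(x)$ be the product of the $X_\alpha$, evaluated on successive groups of the ordered variables, and define $Y(y)$ similarly. The factors are symmetric. Thus, for fixed $(\sigma,\tau)$, each term of the antisymmetrization is $X(x)Y(y)$ times a constant vector. Therefore $f=X(x)Y(y)v$ with a fixed $v\in\mathcal F$. Substitute this into (7) and cancel $\|v\|^2$. The faces between different groups contribute nothing, because $X$ or $Y$ vanishes there. ∎

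Take $k=\lceil\sqrt{N/n}\rceil$. Each strip then holds at most $nk$ particles, and $E_{LL}$ increases with the particle number. Choosing the hard-wall Bethe ground states [17] for $X_\alpha$ and $Y_\beta$ gives
$$E_0\le2k\,E_{LL}(nk,L/k).\tag{10}$$
We shall show that this bound is asymptotically exact.

## 4. Weighted Young Operators of the Permutation Group

A *block* $B$ is an interval of ranks, and $S_B$ is its permutation group. Let $\mathcal O_B$ average a function over the orbit $\{(\sigma\omega,\tau):\omega\in S_B\}$, with normalized weights proportional to $\theta^{\operatorname{inv}}$. This is the orthogonal projection in $\mathcal F$ onto the functions constant on these orbits. At $\theta=1$ it would be the normalized symmetric Young operator.

Define $\mathcal O'_{B'}$ in the same way for $\tau$, and put $\mathcal O_r=\mathcal O_{\{r,r+1\}}$. The first condition in (6) reads $\mathcal O_rf=f$ on $x_r=x_{r+1}$.

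**Lemma 1.** Let $\kappa=\sqrt\theta/(1+\theta)<1/2$. For every block,
$$\sum_{r,r+1\in B}(1-\mathcal O_r)\ge(1-2\kappa)(1-\mathcal O_B).$$

*Proof.* Put $P_r=1-\mathcal O_r$. If $|r-r'|\ge2$, the weights factorize on each joint orbit, so $P_r$ and $P_{r'}$ commute.

An orbit of three consecutive ranks is a hexagon with weights proportional to $1,\theta,\theta^2,\theta^3,\theta^2,\theta$ in cyclic order. Its edges alternate between $\omega_r$ and $\omega_{r+1}$. The three $\omega_r$-edges have relative weights $1,\theta,\theta^2$. On functions constant on these edges, $\mathcal O_r\mathcal O_{r+1}$ is a $3\times3$ stochastic matrix. Its entry from any edge to a different edge of weight $\theta^j$ is $\theta^j/(1+\theta)^2$. Hence
$$\mathcal O_r\mathcal O_{r+1}\mathcal O_r=\kappa^2\mathcal O_r+(1-\kappa^2)\mathcal O_{\{r,r+1,r+2\}}.$$

Two orthogonal projections split the space into common invariant subspaces of dimension one or two. In each irreducible two-dimensional one, the last identity shows that their ranges meet at an angle of cosine $\kappa$. There $P_r+P_{r+1}$ has eigenvalues $1\pm\kappa$. It follows that, on the whole space,
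$$P_rP_{r+1}+P_{r+1}P_r\ge-\kappa(P_r+P_{r+1}).$$
The sum $A=\sum P_r$ therefore satisfies $A^2\ge(1-2\kappa)A$. Its kernel is the range of $\mathcal O_B$. ∎

For a $\xi$-block $B$ and an $\eta$-block $B'$, let $N_{BB'}=|\sigma(B)\cap\tau(B')|$ be the number of particles common to both. This multiplication operator commutes with $\mathcal O_B$ and $\mathcal O'_{B'}$.

**Lemma 2.** Let $\lambda=\min(\theta,\theta^{-1})^{n(n+1)/2}$. On the subspace of $\mathcal F$ where $N_{BB'}>n$,
$$(1-\mathcal O_B)+(1-\mathcal O'_{B'})\ge\lambda.$$

*Proof.* Let $v=\mathcal O'_{B'}v$ lie in this subspace. Given $(\sigma,\tau)$, let $A_0$ consist of the $n+1$ labels in $\sigma(B)\cap\tau(B')$ with the smallest $\xi$-ranks. Consider the class
$$\{(\omega\sigma,\tau):\ \omega\text{ permutes }A_0\}.$$
These classes partition each $S_B$-orbit.

Any other label lying between two members of $A_0$ in the $\xi$-order belongs to $\sigma(B)\setminus\tau(B')$. It is therefore on the same side of all members of $A_0$ in the $\eta$-order, and its number of inversions with them is constant on the class. Only the inversions inside $A_0$ affect the weight. Thus each member of the class has normalized weight at least $\lambda/(n+1)!$.

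Since $A_0\subset\tau(B')$, the invariance of $v$ and (5) give
$$v(\omega\sigma,\tau)=v(\omega\sigma,\omega\tau)=\hat\omega\,v(\sigma,\tau).$$
In particular $|v|$ is constant on the class. Also $\sum_\omega\hat\omega=0$, because this sum antisymmetrizes $n+1$ factors of $\mathbb C^n$. Subtracting $\lambda/(n+1)!$ from each weight shows that the class average has modulus at most $(1-\lambda)|v|$.

Averaging further over the $S_B$-orbit cannot increase the norm. Hence $\|\mathcal O_B\mathcal O'_{B'}\|\le1-\lambda$ on the subspace. The claim follows from $\|P+P'\|\le1+\|PP'\|$ for orthogonal projections. ∎

The constants in both lemmas are independent of $N$ and of the sizes of the blocks.

## 5. The Solution of the Problem in the Thermodynamic Limit

We now attach a grid to an arbitrary state of extensive energy. A change of the unit of length preserves $c$ and $gL$, so we may take $N=nL^2$. Throughout this section,
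$$N\to\infty,\qquad n\tilde gL\to s\in[0,\infty),$$
and $f$ is a normalized state with $\mathcal Q[f]=O(N)$. Constants $C$ are independent of $N$.

We need a family of one-dimensional comparison functions. It is constructed in the Appendix.

**Lemma 3.** There is a constant $p>0$ and, for each $\ell>0$, a number $\nu(\ell)>2\sqrt{sp}$ and a positive solution of
$$-\phi_\ell''+2s\phi_\ell^3=\nu(\ell)\phi_\ell,\qquad \phi_\ell(0)=\phi_\ell(\ell)=0,$$
with the following properties. Put $W_\ell=s\phi_\ell^2$, $S(\ell)=p\ell-s\int_0^\ell\phi_\ell^4$, $\nu_0=\nu(1)$ and $S_0=S(1)$.

(a) $0\le W_\ell\le\sqrt{sp}$, $\ |W_\ell'|\le C$, and $\nu(\ell)\le\pi^2\ell^{-2}+2\sqrt{sp}$.

(b) $\int|\psi'|^2\ge\int(\nu(\ell)-2W_\ell)|\psi|^2$ for $\psi\in H_0^1(0,\ell)$.

(c) $S(\ell)>0$ and $\mathcal E(s)=\nu_0+S_0-p$.

(d) The function $R(\ell)=\nu(\ell)-\nu_0+S_0\log(S(\ell)/S_0)$ is nonnegative. For each $\zeta>0$ it is bounded away from zero on $|\ell-1|\ge\zeta$.

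**Construction of the grid.** Put $h=1/\log L$. Divide $(0,L)$ into equal *fine intervals* of length $d=L/\lceil L^{5/3}\rceil\sim L^{-2/3}$. Mark each $\xi$-rank independently with probability $h$. Call a fine interval *vacant* if it contains no marked coordinate.

Start with cuts at $0$ and $L$. Go through the vacant intervals from left to right, and add a cut at the midpoint whenever it is at distance at least $h$ from all existing cuts. The cuts $z_\alpha$ depend only on the marked coordinates. They bound at most $L/h$ strips, of widths $\ell_\alpha\ge h$.

The *margin* is the set of points within $2h$ of a cut. The rest of a strip is its *core*. Every vacant interval has its midpoint within $h$ of a cut. So, for large $L$,
$$\text{every core point has a marked coordinate within distance }2d\text{ on each side.}\tag{11}$$

Do the same for $\eta$, with independent marks, obtaining widths $\ell'_\beta$. The symbol $\langle\cdot\rangle$ denotes the expectation over $|\Psi|^2$ and the marks. Let $\nu_*$ and $W$ be the functions on $(0,L)$ that equal $\nu(\ell_\alpha)$ and the translate of $W_{\ell_\alpha}$ on strip $\alpha$.

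**Lemma 4.** The expected number of $\xi$-coordinates that are marked or lie in the margin is $o(N)$. Moreover,
$$\mathcal Q_\xi[f]\ge\Big\langle\sum_{i\ \rm unmarked}\nu_*(\xi_i)+nL\sum_\alpha S(\ell_\alpha)\Big\rangle-Np-o(N).\tag{12}$$

*Proof.* Extend $F=\|f\|$ symmetrically in the $\xi$-variables and normalize it. Let $T$ and $I$ be its kinetic and contact energies in these variables. By (8), $T+I\le\mathcal Q_\xi[f]=O(N)$. By symmetry, marking ranks is equivalent to marking the arguments of $F$.

Let $\psi\in H_0^1(0,L)$ denote $F$ as a function of one argument $\xi_i$. If $i$ is unmarked, the cuts do not depend on $\xi_i$. Write $\sum^*$ for integration over the other variables, summation over unmarked $i$, and averaging over the marks. For a fine interval $J$ and $t\in J$,
$$\Big|\psi(t)^2-\frac1d\int_J\psi^2\Big|\le2\int_J|\psi\psi'|.\tag{13}$$

*Values at the cuts.* Let $N_{\rm cut}$ be the number of particles in the fine intervals carrying the interior cuts. An interval with more than $h^{-1}\log N$ particles is vacant with probability at most $1/N$. Therefore $\langle N_{\rm cut}\rangle\le1+Lh^{-2}\log N$. By (13),
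$$Z:={\sum}^*\sum_\alpha\psi(z_\alpha)^2\le\frac2d\langle N_{\rm cut}\rangle+dT=O(L^{5/3}\log^3L).$$
In particular $Z/h=o(N)$.

*The margin.* Use $\psi(t)^2\le2\psi(z)^2+2|t-z|\,\big|\int_z^t\psi'^2\big|$ around each cut $z$. The $2h$-neighbourhoods of the cuts have bounded overlap. Hence the expected number of unmarked particles in the margin is at most $C(hZ+h^2T)=o(N)$. The expected number of marked particles is $hN=o(N)$.

*Kinetic energy.* Put $\|\psi\|_*^2=\int(\nu_*-2W)\psi^2$. By Lemma 3, $0\le\nu_*-2W\le Ch^{-2}$. Let
$$\psi_1(t)=\sum_\alpha\psi(z_\alpha)\max(0,\,1-2|t-z_\alpha|/h).$$
Both $\|\psi_1'\|_2^2$ and $\|\psi_1\|_*^2$ are at most $Ch^{-1}\sum_\alpha\psi(z_\alpha)^2$. The function $\psi-\psi_1$ vanishes at all cuts, so Lemma 3(b) gives
$$\|\psi\|_*\le\|\psi'\|_2+\|\psi_1'\|_2+\|\psi_1\|_*.$$
Square this, apply $\sum^*$, and use the Cauchy–Schwarz inequality:
$$\Big\langle\sum_{i\ \rm unmarked}(\nu_*-2W)(\xi_i)\Big\rangle\le T+C\sqrt{TZ/h}+CZ/h=T+o(N).\tag{14}$$

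*Contact energy.* We claim that
$$I\ge\Big\langle2\sum_iW(\xi_i)+nL\sum_\alpha S(\ell_\alpha)\Big\rangle-Np-o(N).\tag{15}$$
For $s=0$ this follows from $I\ge0$, since $W=0$ and $S(\ell)=p\ell$.

For $s>0$, put $V=nLW/s$ and $M_1=\lceil2dnL\sqrt{p/s}\rceil$. Then $dV\le M_1/2$, $|V'|\le CL$ and $\tilde gM_1=O(d)$. We have $I=\tilde g\sum_i\sum_{j\ne i}\int F^2\delta(\xi_{ij})$. For each $i$, keep at most $M_1$ of the other particles in each fine interval, and apply (13) at their positions. If $N_J$ is the number of particles in $J$, this gives
$$I\ge\frac{\tilde g}d\Big\langle\sum_JN_J\min(N_J-1,M_1)\Big\rangle-2\tilde gM_1\sqrt{NT}.$$
The last term is $O(dN)$. For $0\le b\le M_1/2$,
$$N_J\min(N_J-1,M_1)\ge2N_Jb-b^2-N_J.$$
Use this pointwise, with $b=d\min_JV$. We obtain
$$I\ge\tilde g\Big\langle2\sum_iV(\xi_i)-\int_0^LV^2\Big\rangle-O(dN)-\frac{\tilde gN}{d}.$$
Both errors are $o(N)$. Since $V=O(L)$, replacing $\tilde g$ by $s/(nL)$ costs another $o(N)$. The definition of $S$ now gives (15).

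Adding (14) and (15), and using $W\ge0$, proves (12). ∎

**Lemma 5.** One can select a set of *good* particles, depending on the configuration and the marks, with these properties. They are unmarked in both directions. Each cell of the grid contains at most $n$ of them. Their number $G$ satisfies $\langle N-G\rangle=o(N)$.

*Proof.* The ranks in the core of a strip form an interval. Split it into *full* blocks of $M_2=\lceil L^{7/6}\rceil$ ranks and at most one shorter block. Do this for all strips in both directions.

Regard $(1-\mathcal O_r)f$ as a function of $x_r\in(x_{r-1},x_{r+1})$, with $x_0=0$. It vanishes at the right endpoint by (6). The one-dimensional Poincaré inequality gives
$$\int\|\partial_{x_r}f\|^2\ge\int\frac{\pi^2}{4(x_{r+1}-x_{r-1})^2}\,\|(1-\mathcal O_r)f\|^2.$$
If $r$ belongs to a block, then $x_{r+1}-x_{r-1}\le4d$ by (11). Sum over $r$, use Lemma 1, and add the same bound for $\eta$. For every choice of marks,
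$$\mathcal Q[f]\ge\frac{\pi^2(1-2\kappa)}{64d^2}\int\Big(\sum_B\|(1-\mathcal O_B)f\|^2+\sum_{B'}\|(1-\mathcal O'_{B'})f\|^2\Big).\tag{16}$$

Fix $x$, $y$ and the marks. Decompose $\mathcal F$ orthogonally according to the value of the matrix $(N_{BB'})$. All the projections in (16) preserve this decomposition. In each component, choose a maximal family $\mathcal M$ of pairs $(B,B')$ with $N_{BB'}>n$, no two of which share a block. Applying Lemma 2 to these pairs gives
$$\langle|\mathcal M|\rangle\le\frac{64d^2\,\mathcal Q[f]}{\pi^2(1-2\kappa)\lambda}=O(L^{2/3}).\tag{17}$$

Discard particles in three steps.

1. Discard those that are marked or in the margin, in either direction. By Lemma 4 their expected number is $o(N)$.
2. Discard those in a block used by $\mathcal M$. Their expected number is at most $2M_2\langle|\mathcal M|\rangle=O(L^{11/6})$. By maximality, every pair of remaining blocks shares at most $n$ particles.
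3. Discard those remaining in a full block. Each direction has at most $N/M_2$ full blocks and at most $N/M_2+L/h$ blocks in all. This step therefore removes at most $2n(N/M_2)(N/M_2+L/h)=O(L^{11/6}\log L)$ particles.

Call the survivors good. Each strip has at most one block that is not full, so each cell has at most $n$ good particles. ∎

## 6. The Ground-State Energies of the System

Put $a=L\sqrt{n/N}$. A *grid* means a division of the box by lines $\xi=\text{const}$ and $\eta=\text{const}$ running across the whole box. For a configuration and $\zeta>0$, count the particles in cells that contain exactly $n$ particles and have both sides within $\zeta a$ of $a$. Let $\mathcal N_\zeta$ be the maximum of this count over all grids.

**Theorem.** Fix $n\ge1$ and real $c\ne0,\pm4$. Let $N\to\infty$, with $L>0$ and $g\ge0$ depending on $N$ so that $\tilde gL\to\gamma\in[0,\infty)$.

(i) The Fermi ground-state energy satisfies
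$$\frac{a^2E_0}{N}\to2\,\mathcal E(n\gamma).$$
Here $\mathcal E(0)=\pi^2$. For $s>0$, in terms of the complete elliptic integrals $\mathsf K,\mathsf E$ of parameter $m\in(0,1)$,
$$s=4\mathsf K(\mathsf K-\mathsf E),\qquad \mathcal E(s)=\frac43\mathsf K^2\Big(1+m+\frac{m\mathsf K}{\mathsf K-\mathsf E}\Big).\tag{18}$$

(ii) For any normalized Fermi states of energy $E_0(1+o(1))$ and every $\zeta>0$, we have $\langle\mathcal N_\zeta\rangle/N\to1$.

*Proof.* Scale so that $a=1$, and put $s=n\gamma$. Formula (18) is derived in the Appendix.

*Upper bound.* Let $\phi$ be the minimizer in (2). A product of rescaled copies of $\phi$ gives
$$E_{LL}(M,\ell)\le\frac M{\ell^2}\int_0^1\big(\phi'^2+\tilde gM\ell\,\phi^4\big).$$
In (10) we have $\ell\to1$, $\tilde gM\ell\to s$ and $nk^2/N\to1$. Hence $E_0\le2N\mathcal E(s)+o(N)$.

*Lower bound.* Section 5 now applies to the ground state and to the states in (ii). Let $G_{\alpha\beta}\le n$ be the number of good particles in cell $(\alpha,\beta)$. Define
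$$t_\alpha=\frac{S(\ell_\alpha)}{S_0},\qquad t'_\beta=\frac{S(\ell'_\beta)}{S_0},\qquad \bar t=\frac1L\sum_\alpha t_\alpha,\qquad \bar t'=\frac1L\sum_\beta t'_\beta.$$
Add (12) to its $\eta$-counterpart. Since $\nu>0$, we may keep only the good particles:
$$\mathcal Q[f]\ge\Big\langle\sum_{\alpha,\beta}G_{\alpha\beta}\big(\nu(\ell_\alpha)+\nu(\ell'_\beta)\big)+NS_0(\bar t+\bar t')\Big\rangle-2Np-o(N).\tag{19}$$

Substitute $\nu(\ell_\alpha)=\nu_0+R(\ell_\alpha)-S_0\log t_\alpha$, and likewise for $\ell'_\beta$. From $\log z\le z-1$ and $G_{\alpha\beta}\le n$,
$$\sum_{\alpha,\beta}G_{\alpha\beta}\log\frac{t_\alpha t'_\beta}{\bar t\,\bar t'}\le n\sum_{\alpha,\beta}\frac{t_\alpha t'_\beta}{\bar t\,\bar t'}-G=N-G.$$
Also $N\bar t-G\log\bar t\ge G$, and the same holds for $\bar t'$. The expression in brackets in (19) is therefore at least
$$2G(\nu_0+S_0)-S_0(N-G)+\mathcal R,\qquad \mathcal R=\sum_{\alpha,\beta}G_{\alpha\beta}\big(R(\ell_\alpha)+R(\ell'_\beta)\big)\ge0.$$
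Lemmas 3(c) and 5 give
$$\mathcal Q[f]\ge2N\mathcal E(s)+\langle\mathcal R\rangle-o(N).\tag{20}$$
This proves (i).

*Crystallization.* For the states in (ii), (20) implies $\langle\mathcal R\rangle=o(N)$. Fix $0<\zeta'<\min(\zeta,1)$, and call a cell *regular* if both sides are within $\zeta'$ of $1$. By Lemmas 3(d) and 5, all but $o(N)$ particles are, in expectation, good and in regular cells.

There are at most $L^2(1-\zeta')^{-2}$ regular cells. Hence
$$\Big\langle\sum_{\rm regular}(n-G_{\alpha\beta})\Big\rangle\le N\big((1-\zeta')^{-2}-1\big)+o(N).$$
This bounds the expected number of regular cells with fewer than $n$ good particles. The expected number of cells containing a discarded particle is $o(N)$. Every other regular cell contains exactly $n$ particles. Thus
$$\limsup\frac{\langle N-\mathcal N_\zeta\rangle}{N}\le n\big((1-\zeta')^{-2}-1\big).$$
Letting $\zeta'\to0$ proves (ii). ∎

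We draw four consequences.

1. For the pure DS1 system ($g=0$) at fixed density, $E_0/N\to2\pi^2\rho/n$. With two colours this is $\pi^2\rho$. The value does not depend on $c$, and it is $\pi$ times that of the free gas. Since $E_0$ is continuous in $c$ at fixed $N$, the limits $c\to0$ and $N\to\infty$ do not commute.

2. At fixed $\tilde g$, the coupling $c$ enters the estimates only through (17), whose constant is $O(c^{-2})$ for small $c$. The theorem therefore also holds when $c\to0$ with $|c|N^{1/24}\to\infty$.

3. The energy increases with $g$, and $\mathcal E(s)\ge s$. So $a^2E_0/N\to\infty$ if $\tilde gL\to\infty$. Up to passing to subsequences, the theorem covers all $g\ge0$ for which the energy is extensive.

4. The limit used in [7] keeps $g$ fixed and $N/L\to D$. In the one-dimensional thermodynamic limit, $E_{LL}(M,\ell)/M$ tends to the Lieb–Liniger energy per particle $e_{LL}(D)$ when $M/\ell\to D$ [16, 17]. Then (8) and (10) give $E_0/N\to2e_{LL}(D)$, at coupling $\tilde g$. Putting at most one particle in each cell gives the same limit for any prescribed colour content. This replaces eqs. (59), (60) of [7], in which one of the two terms is the energy of Yang's Fermi gas.

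## 7. Discussions and Summary

The mechanism behind the crystal can be read from the proof. A typical particle has its neighbours in the $\xi$-order at distance about $L/N$. When $\theta\ne1$, the gap in Lemma 1 makes it very expensive to violate the matching conditions on that scale. The particles in a dense strip therefore behave as one Bose condensate. By Lemma 2, two crossing condensates can share at most $n$ fermions. The gas must break into many strips, and the cheapest arrangement is the square grid.

The result has limits. It gives the leading order of the energy, not exact eigenfunctions of (3) at finite $N$. Part (ii) controls the widths and occupations of almost all cells, using lines that cross the entire system, but it does not fix the absolute positions of those lines. It makes no claim when $gL\to\infty$. Other regularizations of $\delta'$ exist [18]. The proof applies to any that leads to (5)–(7) with $0<\theta\ne1$ and $\tilde g\ge0$. The next term of the energy and the behaviour at positive temperature remain open.

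In summary, the ansatz (9) separates the variables of the Fermi DS1 system for every $N$ and $n$. Two inequalities for weighted Young operators show that no state has lower energy to leading order. This gives the ground-state energy (2) in closed form and proves the grid structure of all states of nearly minimal energy.

## Appendix

We prove Lemma 3 and (18). The elliptic solutions used here are standard [19].

For $s=0$, take $\phi=\sqrt2\sin\pi x$ and $\nu_0=\pi^2$. For $s>0$, choose $m\in(0,1)$ with $s=4\mathsf K(\mathsf K-\mathsf E)$, which is possible because this expression runs continuously from $0$ to $\infty$. Put
$$\phi=2\mathsf K\sqrt{m/s}\;\operatorname{sn}(2\mathsf Kx\,|\,m),\qquad \nu_0=4\mathsf K^2(1+m).$$
In both cases $\phi$ is positive on $(0,1)$, vanishes at the ends, has norm one, and solves $-\phi''+2s\phi^3=\nu_0\phi$.

A positive Dirichlet eigenfunction belongs to the lowest eigenvalue. So for every normalized real $\psi\in H_0^1(0,1)$,
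$$\int(\psi'^2+s\psi^4)\ge\int(\psi'^2+2s\phi^2\psi^2-s\phi^4)\ge\nu_0-s\int\phi^4,$$
with equality at $\psi=\phi$. Thus $\phi$ is the minimizer in (2). Set $p=\phi'(0)^2$. For $s>0$ we have $p=16m\mathsf K^4/s$, so $\nu_0>2\sqrt{sp}$ in all cases.

For any $\nu>2\sqrt{sp}$, let $\varphi$ solve $-\varphi''+2s\varphi^3=\nu\varphi$ with $\varphi(0)=0$ and $\varphi'(0)=\sqrt p$. Then
$$\varphi'^2=p-\nu\varphi^2+s\varphi^4.\tag{A.1}$$
Define
$$\Gamma(t)=\frac{2p}{t+\sqrt{t^2-4sp}},$$
which satisfies $s\Gamma+p/\Gamma=t$. The solution rises until $\varphi^2=\Gamma(\nu)$, and returns symmetrically to zero at a point $\ell$.

Integrating (A.1), and integrating the differential equation against $\varphi$, gives
$$S=p\ell-s\int_0^\ell\varphi^4=2\int_0^\ell\varphi'^2>0.\tag{A.2}$$
On each half of the interval substitute $\varphi^2=\Gamma(\nu+z)$, so that $\varphi'^2=z\,\Gamma(\nu+z)$. Use $(\log\Gamma)'(t)=-(t^2-4sp)^{-1/2}$ and, for $S$, one integration by parts. This yields
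$$\ell=\int_0^\infty\frac{dz}{\sqrt{z((\nu+z)^2-4sp)}},\qquad S=\int_0^\infty\frac{\Gamma(\nu+z)}{\sqrt z}\,dz,\qquad \frac{dS}{d\nu}=-\int_0^\ell\varphi^2.\tag{A.3}$$
The first integral decreases continuously and strictly from $\infty$ to $0$. Its inverse defines $\nu(\ell)$, and we put $\phi_\ell=\varphi$. In particular $\phi_1=\phi$.

We have $s\phi_\ell^2\le s\Gamma(\nu)\le\sqrt{sp}$, and $|\phi_\ell'|\le\sqrt p$ by (A.1). Since $\phi_\ell>0$, the number $\nu(\ell)$ is the lowest Dirichlet eigenvalue of $-\partial^2+2W_\ell$. These facts give (a) and (b).

Part (c) follows from (A.2) and $\mathcal E(s)=\nu_0-s\int\phi^4$. At $\ell=1$ we also have $\nu_0=\int\phi'^2+2s\int\phi^4$ and $p=2\int\phi'^2+s\int\phi^4$. Hence $\mathcal E(s)=(\nu_0+p)/3$, which is (18).

Finally, $(\log\Gamma)'$ is strictly increasing. By (A.3) and Hölder's inequality, $\log S$ is strictly convex in $\nu$. So $R$ is strictly convex as a function of $\nu$. It vanishes at $\nu_0$, and so does its derivative, because $dS/d\nu=-1$ there. Since $\nu(\ell)$ is strictly monotone, (d) follows. ∎
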